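\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{cor}[dummy]{Corollary}

\begin{document}

\title[Truncated algebraic series]{Closed forms and transcendence for truncated algebraic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum_{k\ge0}a_kx^k$ be any algebraic power series over a number field, and let $z\ne0$ be algebraic. We prove a dichotomy for the truncated sums $\sum_{k=0}^{p-1}k^ja_kz^k$ modulo $p$. On each Chebotarev class of a suitable field, either all of them are congruent to fixed algebraic numbers, or the first few take any prescribed algebraic values for only $O(X^{1-\delta})$ primes $p\le X$. A condition on holomorphic differentials decides between the two cases.

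The proof rests on an analogue modulo $p$ of Schneider's theorem on abelian integrals. Another consequence is that the binomial coefficients $\binom{\lfloor\alpha p\rfloor+\lfloor\beta p\rfloor}{\lfloor\alpha p\rfloor}$, for positive rationals with $\alpha+\beta<1$, satisfy no fixed polynomial congruence modulo $p$ on any set of primes of positive density.
\end{abstract}

\maketitle

\section{Introduction}

Cutting off a generating series just before degree $p$ can leave, modulo $p$, an expression as simple as the series itself. For $p$ odd we have
\begin{equation}\label{eq:central}
\sum_{k=0}^{p-1}\binom{2k}{k}x^k\equiv(1-4x)^{(p-1)/2}\pmod p.
\end{equation}
Differentiating and setting $x=1$ evaluates every sum $\sum_{k<p}k^j\binom{2k}{k}$ in terms of a Legendre symbol. Mattarei and Tauraso~\cite{MT} showed how to read off many such polynomial congruences from the closed form of the series.

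Here we ask when numerical evaluations of this kind can exist. The lack of a polynomial congruence does not answer the question, because the sums might still simplify at one particular point. Given an algebraic series $f=\sum a_kx^k$ and an algebraic number $z\ne0$, put
\[
S_j(p)=\sum_{k=0}^{p-1}\binom kj a_kz^k\qquad(j\ge0).
\]
These sums carry the same information as those with $k^j$ in place of $\binom kj$.

Our main result, Theorem~\ref{thm:dichotomy}, attaches to $f$ and $z$ a partition of the primes into Chebotarev classes of two kinds. On a class of the first kind each $S_j(p)$ is congruent to a fixed algebraic number. On a class of the second kind a certain finite list $S_0(p),\dots,S_J(p)$ is congruent to any given list of algebraic numbers for only $O(X^{1-\delta})$ primes $p\le X$, where $\delta>0$.

As an illustration take $f=D(x)^{-1/2}$, with $D$ squarefree and $D(0)=1$. All classes are of the first kind if $\deg D\le2$. All are of the second kind if $\deg D\ge3$, whatever the point $z$. For $f=(1-x-x^2)^{-1/3}$ the primes $p\equiv1\pmod3$ are of the first kind and the primes $p\equiv2\pmod3$ are of the second.

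These are transcendence statements in the ring $\mathcal A=\prod_p\F_p/\bigoplus_p\F_p$. The elements of $\mathcal A$ given by algebraic numbers on Chebotarev classes are the \emph{finite algebraic numbers} of Rosen~\cite{Rosen}. Luca and Zudilin~\cite{LZ} proved that the Frobenius traces of an elliptic curve without complex multiplication define a transcendental element of $\mathcal A$. Matsusaka and Seki~\cite{MS} extended this to all elliptic curves and to some class numbers. Those proofs use integer representatives of size about $\sqrt p$, which are not available for our sums in general. The algebraicity theorems of the Chudnovskys~\cite{CC} and Bost~\cite{Bost} need no small representatives, but they assume congruences at almost all primes, rather than on a sparse set.

Our tool is Theorem~\ref{thm:schneider}. It says that one row of the matrix of the Cartier operator, on the de Rham cohomology of a curve of genus $g$, takes a given algebraic value for only $O(X^{g/(g+1)})$ primes $p\le X$. Its complex model is Schneider's theorem~\cite{Schneider} that a non-exact abelian differential of the second kind has a transcendental period. Schneider deduced the transcendence of the Beta values, and we obtain the finite counterpart in Theorem~\ref{thm:beta}.

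Two limitations should be stated. Except in cases such as Theorem~\ref{thm:beta}, we treat the sums $S_0,\dots,S_J$ together and not one at a time. Also, the method does not reach the polylogarithmic series of~\cite{MT}, whose values involve Fermat quotients and Bernoulli numbers; see~\cite{Matsusaka,Bachmann} for recent progress on those.

Section~\ref{sec:example} works out an example and expresses truncated sums through the Cartier operator. Section~\ref{sec:extension} is preparatory, and bounds multiplicities on a vector extension of an abelian variety. We prove Theorem~\ref{thm:schneider} in Section~\ref{sec:schneider} and the dichotomy in Section~\ref{sec:dichotomy}. Section~\ref{sec:applications} contains applications.

\section{A basic example, and the Cartier operator}\label{sec:example}

Throughout, $\pp$ is a prime of a number field and $p$ is the rational prime below it. We tacitly discard the finitely many primes which ramify or at which our fixed data have bad reduction. Curves are smooth, projective and geometrically connected.

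Let $c_1,\dots,c_r$ be distinct nonzero algebraic numbers, let $0<\alpha_i<1$ be rationals with least common denominator $N$, and consider
\begin{equation}\label{eq:product}
f=\prod_{i=1}^r(1-c_ix)^{-\alpha_i}.
\end{equation}
For $p\nmid N$ define $\beta_i\in\frac1N\Z$ by $0<\beta_i<1$ and $p\beta_i-\alpha_i\in\Z$. The $\beta_i$ depend only on $p$ modulo $N$. The truncation argument of~\cite{MT} gives the following extension of Equation~\eqref{eq:central}.

\begin{lemma}\label{lemma:example}
If $\sum_i\beta_i\le1$ then $\sum_{k<p}a_kx^k\equiv\prod_i(1-c_ix)^{p\beta_i-\alpha_i}\pmod\pp$.
\end{lemma}

\begin{proof}
Since $(1-c_ix)^{p\beta_i}\equiv1\pmod{(x^p,\pp)}$, the congruence holds modulo $(x^p,\pp)$. Both sides are polynomials of degree less than $p$.
\end{proof}

In Theorem~\ref{thm:product} we will see that the condition $\sum_i\beta_i\le1$ is necessary even for closed forms at a single point.

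On a curve over a finite field, the \emph{Cartier operator} is given in any local parameter $t$ by
\[
\Car\Bigl(\sum_nb_nt^n\,dt\Bigr)=\sum_nb_{np+p-1}^{1/p}\,t^n\,dt.
\]
It kills exact differentials and commutes with pullback by separable maps. If $\omega$ has poles of order at most $p$, then $\Car\omega$ has at most simple poles, and its residues are the $p$th roots of those of $\omega$. In particular, if $\omega$ is a differential \emph{of the second kind} (without residues) over a number field, then $\Car$ sends its reduction to a holomorphic differential for almost all $\pp$.

Now let $f$ be any algebraic series, let $z\neq0$, and set
\[
\omega_j=\frac{f\,dx}{(z-x)^{j+1}}.
\]
The coefficient of $x^{p-1}$ in $\omega_j/dx$ is $\sum_{k<p}\binom{p-1-k+j}{j}a_kz^{k-p-j}$. For $p>j$ the binomial coefficient is congruent to $(-1)^j\binom kj$, and hence
\begin{equation}\label{eq:cartier}
S_j(p)\equiv(-1)^jz^{p+j}\Bigl(\frac{\Car\omega_j}{dx}\Big|_{x=0}\Bigr)^p\pmod\pp.
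\end{equation}

\section{A multiplicity estimate on a vector extension}\label{sec:extension}

Let $A$ be an abelian variety of dimension $d\ge1$ over a field $K$ of characteristic zero, and let
\[
0\to\Ga\to G\to A\to0
\]
be an extension of commutative algebraic groups. Fix a very ample line bundle $L$ on $A$. We also write $L$ for its pullbacks.

Let $\overline G$ be the $\mathbb P^1$-bundle over $A$ obtained by adding a divisor $E\cong A$ at infinity. Its transition maps are translations, so $E$ has trivial normal bundle. Thus $E$ is nef and $E^2=0$. The elements of $H^0(\overline G,nE+L)$ are the sections of $L$ on $G$ which have degree at most $n$ along the fibres.

\begin{lemma}\label{lemma:mult}
Suppose that $G$ contains no nonzero abelian subvariety over $\overline K$. Then there is $c_0>0$ such that
\[
\mult_0s\le c_0\,n^{1/(d+1)}
\]
for all $n\ge1$ and all nonzero $s\in H^0(\overline G,nE+L)$.
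\end{lemma}

The proof follows the pattern of~\cite{Philippon,EKL}. We give it in full because we need $n$ to grow while $L$ stays fixed.

\begin{proof}
We work over $\overline K$. The class $M=nE+2L$ is nef, and $M^{d+1}=cn$ with $c=(d+1)2^d(L^d)$.

Suppose that $\mult_0s>(d+1)T$ for a positive integer $T$. The closed sets
\[
W_i=\{a\in G:\mult_as>iT\}\qquad(0\le i\le d+1)
\]
decrease, contain $0$, and have dimension at most $d$. Hence two consecutive ones, say $W_i$ and $W_{i+1}$, have the same dimension at $0$. They share an irreducible component $W$ through $0$.

The group $G$ acts on $\overline G$ and preserves $E$. For $\theta\in H^0(A,L)$, the theorem of the cube shows that $s(a+b)\theta(a-b)$ is a section of $M\boxtimes M'$ on $\overline G\times G$, for some line bundle $M'$ on $G$. Trivialize $M'$ near $b=0$ and take the Taylor coefficients in $b$ of order at most $iT$. As $\theta$ varies, these span a space of sections of $M$ whose common zero set in $G$ is $W_i$. Each of these sections has multiplicity at least $T$ along $W$.

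Let $r$ be the codimension of $W$. Starting from the cycle $\overline G$, intersect $r$ times with the divisor of a general such section, each time keeping only the components which contain $W$. The intersections are proper because $W$ is a component of $W_i$. Each step multiplies the multiplicity along $W$ by at least $T$, see~\cite[Section~12.4]{Fulton}. No step increases the $M$-degree, since $M$ is nef. Therefore
\[
T^r\,(M^{\dim W}\cdot\overline W)\le cn.
\]

If $W=\{0\}$ this gives $T^{d+1}\le cn$. Otherwise $W$ is not complete, as it would then generate a nonzero abelian subvariety of $G$. So $\overline W$ meets $E$. Since $L$ is ample on $E$ we get
\[
M^{\dim W}\cdot\overline W\ge n\,(E\cdot L^{\dim W-1}\cdot\overline W)\ge n,
\]
whence $T\le c$. The lemma follows in both cases.
\end{proof}

We also need explicit sections. They are algebraic versions of Hermite functions, of the kind used in Mochizuki's Hodge--Arakelov theory~\cite{Mochizuki}. Let $\partial_w$ be the invariant vector field on $G$ given by the standard generator of the Lie algebra of $\Ga$.

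Trivialize $L$ on a finite affine cover of $A$, so that a section is a family $(s_i)$ with $s_i=h_{ij}s_j$. The map $v\mapsto[v(h_{ij})/h_{ij}]$ from invariant vector fields on $A$ to $H^1(A,\OO_A)$ is, up to sign, the differential of the polarization defined by $L$. It is therefore bijective~\cite[Section~13]{Mumford}. So for a suitable $v$ the torsor $G$ has fibre coordinates $w_i$ with $w_j-w_i=v(h_{ij})/h_{ij}$.

Lift $v$ to an invariant vector field $\tilde v$ on $G$. The formula
\[
(\nabla s)_i=\tilde v(s_i)+w_is_i
\]
then defines an operator on the sections of $L$ over $G$, and $[\partial_w,\nabla]=1$. Fix a nonzero $\theta\in H^0(A,L)$ and put $\Theta_j=\nabla^j\theta$. We have
\begin{equation}\label{eq:hermite}
\partial_w\Theta_j=j\,\Theta_{j-1},
\end{equation}
so $\Theta_j$ has degree exactly $j$ along the fibres.

For a polynomial $R=\sum b_jw^j$ write $R(\Theta)=\sum b_j\Theta_j$. By Equation~\eqref{eq:hermite}, the map $R\mapsto R(\Theta)$ is injective, and it commutes with $\partial_w$ and with translations by $\Ga$.

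\section{Schneider's theorem modulo primes}\label{sec:schneider}

We say that an algebraic number $\gamma$ has \emph{size at most $X$} if, for some positive integer $q\le X$, the number $q\gamma$ is an algebraic integer whose conjugates have absolute value at most $X$.

\begin{theorem}\label{thm:schneider}
Let $C$ be a curve of genus $g\ge1$ over a number field $K$. Let $\nu_1,\dots,\nu_{2g}$ be a basis of the differentials of the second kind modulo exact ones, and let $\ell$ be a nonzero linear form on $H^0(C,\Omega^1)$. If $\gamma_1,\dots,\gamma_{2g}\in K$ have size at most $X$, then only $O(X^{g/(g+1)})$ primes $p\le X$ lie below a prime $\pp$ such that
\begin{equation}\label{eq:row}
\ell(\Car\nu_i)\equiv\gamma_i\pmod\pp\qquad(1\le i\le2g).
\end{equation}
The implied constant does not depend on the $\gamma_i$.
\end{theorem}

Equation~\eqref{eq:row} will produce a complete curve in the reduction modulo $\pp$ of a fixed variety, tangent to a fixed vector field. We construct one section which vanishes to high order along all these curves. As in Dobrowolski's method~\cite{Dobrowolski}, this vanishing yields divisibility by high powers of many primes. The saving arises because all the $\Theta_j$ are sections of the same line bundle $L$, so that using more of them adds unknowns without adding conditions.

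\begin{proof}
We may enlarge $K$, so assume that it is Galois over $\Q$, of degree $n_K$, and that $C$ has a point $P\in C(K)$. Fix $\sigma\in\Gal(K/\Q)$, and let $X$ be a large integer. Let $\mathcal S$ be a set of primes $\pp$ with Frobenius element $\sigma$ which satisfy Equation~\eqref{eq:row} and lie above distinct primes $p\le X$. We leave out the $O(\log X)$ primes which divide the denominators of the $\gamma_i$. Put $\Lambda=\sum_{\pp\in\mathcal S}\log p$. Since $|\mathcal S|\le\sqrt X+2\Lambda/\log X$, it is enough to prove
\begin{equation}\label{eq:goal}
\Lambda\ll X^{g/(g+1)}\log X.
\end{equation}
All constants below are independent of $X$, $\mathcal S$ and the $\gamma_i$.

\smallskip\noindent\emph{Step 1: the vector extension.}
By Serre duality $\ell$ is the pairing with a nonzero class $e\in H^1(C,\OO_C)$. This class defines an extension of the Jacobian of $C$ by $\Ga$, see~\cite[Chapter~VII]{Serre}. Divide that extension by its largest abelian subvariety. We obtain an extension $G$ of a quotient $A$ of the Jacobian, and $G$ satisfies the hypothesis of Lemma~\ref{lemma:mult}. Let $\iota\colon C\to A$ be the natural map with $\iota(P)=0$. The torsor $\iota^*G$ has class $e\ne0$, so $d=\dim A$ satisfies $1\le d\le g$.

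Cover $C$ by affine open sets $U_0\ni P$ and $U_1$, such that $U_0$ carries a nowhere vanishing vector field $\partial$. Choose lifts $\tau_i\colon U_i\to G$ of $\iota$ with $\tau_0(P)=0$. The function $\varepsilon=\tau_0-\tau_1$ on $U_0\cap U_1$ represents $e$.

Let $G'$ be the conjugate of $G$ by $\sigma$, and construct $L$ and the $\Theta_j$ on $G'$ as in Section~\ref{sec:extension}. All these objects, including $\nabla$, extend over the ring of integers of $K$ after inverting a fixed integer. For $\pp\in\mathcal S$ the relative Frobenius is a homomorphism $\Fr\colon G_\pp\to G'_\pp$. It has zero differential and acts on $\Ga$ as the $p$th power.

\smallskip\noindent\emph{Step 2: the complete curves.}
Classes in $H^1_{\rm dR}(C)$ are represented by triples $(\eta_0,\eta_1,\varphi)$, where $\eta_i$ is a regular differential on $U_i$, the function $\varphi$ is regular on $U_0\cap U_1$, and $\eta_0-\eta_1=d\varphi$. The coboundaries are the triples $(dg_0,dg_1,g_0-g_1)$. Modulo $\pp$ we have the class $F(e)=(0,0,\varepsilon^p)$. From $\Res(\varepsilon^p\nu)=\Res(\varepsilon\,\Car\nu)^p$ we get the usual adjunction
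\[
\langle F(e),\nu_i\rangle=\ell(\Car\nu_i)^p
\]
for the cup product, with a suitable fixed choice of sign.

Fix cocycles $\xi_i$ representing the basis dual to the $\nu_i$, and put
\[
\xi=(\eta_0,\eta_1,\varphi)=\sum_i\sigma(\gamma_i)\,\xi_i.
\]
Equation~\eqref{eq:row} says that $F(e)$ is the class of $\xi$ modulo $\pp$. So for each $\pp\in\mathcal S$ there are regular functions $g_i$ on the reductions of the $U_i$ such that
\begin{equation}\label{eq:coboundary}
\eta_i=dg_i,\qquad\varphi=\varepsilon^p+g_0-g_1,\qquad g_0(P)=0.
\end{equation}

If all $\gamma_i$ vanish, the $g_i$ are $p$th powers and $e$ vanishes modulo $\pp$, which happens only finitely often. Hence we may assume that the class of $\xi$ is nonzero. Then $\eta_0$ is not the differential of an element of $K(C)$.

Glue $U_1\times G'$ to $U_0\times G'$ through translation by $\varphi$, and call the result $\mathcal Y$. It maps to $C$ and to $G'/\Ga$, so it carries the line bundle $L$. Modulo $\pp\in\mathcal S$ define
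\[
s_i=\Fr\circ\,\tau_i+g_i\colon U_{i,\pp}\to G'_\pp.
\]
Equation~\eqref{eq:coboundary} gives $s_0-s_1=\varphi$, so the two graphs glue to a complete curve $\Gamma_\pp\cong C_\pp$ in $\mathcal Y_\pp$. This curve has four properties.
\begin{itemize}
\item It passes through $(P,0)$.
\item It is tangent to the vector field $D=\partial+\eta_0(\partial)\,\partial_w$ on $U_0\times G'$, because $\Fr$ has zero differential and $dg_0=\eta_0$.
\item The degree of $L$ on it is $O(p)$, because $\Fr\circ\,\iota$ is the Frobenius of $C_\pp$ followed by the conjugate of $\iota$.
\item Its conormal bundle in $\mathcal Y_\pp$ is trivial, being the pullback of the relative cotangent bundle of $\mathcal Y$ over $C$.
\end{itemize}

\smallskip\noindent\emph{Step 3: the auxiliary section.}
Fix a nonconstant regular function $y$ on $U_0$. For $m\le X$ consider
\[
R=\sum_{0\le i<X}\ \sum_{0\le j\le m}b_{ij}\,y^iw^j,\qquad b_{ij}\in\Z.
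\]
Let $Q$ be a fixed effective divisor, supported outside $U_0$, which bounds the poles there of $y$ and of the third components of the $\xi_i$. On $U_1\times G'$ the section $\Theta_j$ becomes $\sum_l\binom jl\varphi^{j-l}\Theta_l$. Hence $R(\Theta)$ is a global section of $\mathcal L=L\otimes\OO_C(2XQ)$ on $\mathcal Y$, integral at every $\pp\in\mathcal S$. The degree of $\mathcal L$ on $\Gamma_\pp$ is $O(X)$.

Let $I_\pp$ be the ideal sheaf of $\Gamma_\pp$ in the model of $\mathcal Y$ over the local ring at $\pp$. This is a regular embedding of codimension $d+2$. The bundle $I_\pp/I_\pp^2$ is an extension of the trivial conormal bundle by the trivial line bundle generated by $p$. Taking symmetric powers, we see that $\OO/I_\pp^{2\mu}$ has a filtration with $O(\mu^{d+2})$ quotients, all isomorphic to $\OO_{\Gamma_\pp}$, for every $\mu\ge1$. Consequently
\[
\prod_{\pp\in\mathcal S}\bigl|H^0(\mathcal L/I_\pp^{2\mu}\mathcal L)\bigr|\le\exp(c_1\mu^{d+2}X\Lambda).
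\]

Fix an integer $B\ge2n_Kc_1$ and set
\[
\mu=\lfloor(X/B)^{1/(d+1)}\rfloor,\qquad m=B\mu^{d+1}.
\]
There are $X(m+1)$ unknowns $b_{ij}$. By the box principle we can choose $R\ne0$ so that $R(\Theta)$ is a section of $I_\pp^{2\mu}\mathcal L$ for all $\pp\in\mathcal S$, and
\begin{equation}\label{eq:height}
\log\max|b_{ij}|\le\frac{\mu\Lambda}{2n_K}.
\end{equation}

\smallskip\noindent\emph{Step 4: vanishing in characteristic zero.}
Trivialize $L$ on one of the affine charts $V\ni0$ of $G'$ used to define $\nabla$. Let $Z$ range over the monomials of degree at most $\mu$ in a fixed basis of invariant vector fields on $G'$. These commute with $D$. Let $\kappa\geq1$ be a constant to be chosen in Step~5, and consider
\[
\alpha_{k,Z}=\bigl(D^kZR(\Theta)\bigr)(P,0)\in K\qquad(0\le k\le\kappa X).
\]
The operator $Z$ maps $I_\pp^{2\mu}$ into $I_\pp^\mu$. The derivation $D$ preserves $I_\pp$, and hence its powers. Since $\Gamma_\pp$ passes through $(P,0)$, we have $v_\pp(\alpha_{k,Z})\ge\mu$ for all $\pp\in\mathcal S$.

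Next we bound these numbers. Fix generators of the coordinate ring of $U_0\times V$. The function $D^kZ(y^i\nabla^j\theta)$ arises from $\theta$ in $O(\kappa X)$ steps. Each step multiplies by $y$, or applies $\nabla$, $D$ or a basis vector field. On polynomials of degree $O(\kappa X)$ in the generators, such a step raises the degree by $O(1)$. It multiplies a common denominator of the coefficients, and the sum of their absolute values in each complex embedding, by at most $(\kappa X)^{O(1)}$.

Thus some positive integer multiple of $\alpha_{k,Z}$ is an algebraic integer whose conjugates are at most $\max|b_{ij}|\cdot\exp(O_\kappa(X\log X))$ in absolute value. If $\alpha_{k,Z}\ne0$, taking the norm and using Equation~\eqref{eq:height} yields
\[
\mu\Lambda\le\tfrac12\mu\Lambda+O_\kappa(X\log X).
\]
This implies Equation~\eqref{eq:goal}, because $d\le g$. It remains to show that, for a suitable constant $\kappa$, the $\alpha_{k,Z}$ cannot all vanish.

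\smallskip\noindent\emph{Step 5: non-vanishing.}
Suppose that they do. Let $n\le m$ be the degree of $R$ in $w$. Define linear forms on $K[w]$ by $\lambda_Z(w^j)=(Z\Theta_j)(0)$, and let $\rho$ be the rank of this family on the polynomials of degree at most $n$. By Lemma~\ref{lemma:mult}, no nonzero polynomial of degree at most $n_0=\lfloor(\mu/c_0)^{d+1}\rfloor$ is killed by all the $\lambda_Z$. Since $n\le B\mu^{d+1}$, we get
\[
\rho\ge\min(n,n_0)+1\ge c_2(n+1)
\]
for a constant $c_2>0$.

Let $\Delta\in K(C)$ be the determinant whose rows are the coefficients of the polynomials $R,DR,\dots,D^nR$ in $w$. Its entries are regular on $U_0$ and have poles of order $O(X)$ elsewhere. So $\Delta$ has at most $c_3(n+1)X$ poles, counted with multiplicity. Neither $c_2$ nor $c_3$ depends on $\kappa$.

Let $t$ be a local parameter at $P$, and let $\psi\in tK[[t]]$ satisfy $d\psi=\eta_0$. Write $R(w+\psi)=\sum_{j=0}^nr_j(t)w^j$. Then
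\[
(D^kR)(w+\psi)=\sum_{j=0}^n(\partial^kr_j)\,w^j.
\]
The substitution $w\mapsto w+\psi$ has determinant one, so $\Delta$ is the Wronskian of $r_0,\dots,r_n$ with respect to $\partial$.

The series $\psi$ is transcendental over $K(C)$, since otherwise taking a trace would make $\eta_0$ exact. Each $r_j$ is a polynomial in $\psi$ over $K(C)$ of degree exactly $n-j$. Hence the $r_j$ are linearly independent over $K$, and $\Delta\ne0$.

On the other hand, the value of $\partial^k\sum_j\lambda_Z(w^j)r_j$ at $P$ is $\alpha_{k,Z}$. After an invertible constant change of the $r_j$, therefore, $\rho$ of them vanish at $P$ to order greater than $\kappa X$. So $\Delta$ has a zero of order at least $\rho(\kappa X-n)\ge c_2(\kappa-1)(n+1)X$. For $\kappa>1+c_3/c_2$ this exceeds its number of poles, a contradiction.
\end{proof}

In general none of the $2g$ congruences can be omitted. On $y^2=x^3-x$ we have $\Car(dx/y)=0$ for all $p\equiv3\pmod4$, and $\Car(x\,dx/y)=0$ for all $p\equiv1\pmod4$. On the same curve the row is $(\pm2,0)$ whenever $p=4n^2+1$. The expected count of such primes indicates that the exponent $1/2$ is best possible for $g=1$.

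\section{The dichotomy for algebraic series}\label{sec:dichotomy}

Let $f\in\overline\Q[[x]]$ be algebraic and let $z\ne0$ be an algebraic number. Let $C$ be the curve with function field $\overline\Q(x,f)$, and let $P\in C$ be the point at which $f$ has the given expansion. Let $Y$ be the Galois closure of $C$ over the $x$-line, with group $H$.

Choose a finite Galois extension $K/\Q$ over which $z$, $f$, the map $Y\to C$, the elements of $H$, and the poles of the $\omega_j$ on $Y$ are all defined. Those poles lie in a finite set independent of $j$. The next lemma shows that the $\omega_j$ account for a whole direct summand of the cohomology of $Y$.

\begin{lemma}\label{lemma:projector}
Let $M\subseteq K(Y)$ be the $K(x)$-span of $f$ and its derivatives. There is an idempotent $\pi\in K[H]$ with $\pi K(Y)=M$. For every differential $\nu$ of the second kind on $Y$, the differential $\pi\nu$ is the sum of an exact differential and a $K$-linear combination of the $\omega_j$.
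\end{lemma}

\begin{proof}
Put $u=1/(z-x)$ and $\partial=d/du$. As a differential module over $K(u)$, the field $K(Y)$ has finite monodromy and so is semisimple. Let $\pi$ be a $K(u)$-linear projector onto $M$ which commutes with $\partial$. By Galois theory $\pi=\sum_{h\in H}b_hh$ for unique $b_h\in K(Y)$. Commutation with $\partial$ forces $b_h\in K$.

Let $N$ be the module generated by $f/u$ over the Weyl algebra $K[u]\langle\partial\rangle$. Then $N=K[u]\cdot(f/u)+\partial N$, and $\omega_j=u^j(f/u)\,du$. After subtracting an exact differential we may assume that $\nu$ is regular above all finite values of $u$. The same then holds for $\pi\nu$. It suffices to show that $v=\pi\nu/du\in M$ lies in $N$, and for this we may extend scalars to $\overline K$.

The quotient $M/N$ is a torsion $\overline K[u]$-module. It is the direct sum of its primary components, each of which is stable under $\partial$. Consider the component at $u=a$, and put $t=u-a$. Because $\partial^kt^k=(t\partial+1)\cdots(t\partial+k)$, the operator $t\partial-\lambda$ is injective on this component unless $\lambda$ is a negative integer.

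The Puiseux expansions of $v$ above $a$ involve only powers $t^\lambda$ with $\lambda>-1$. Applying finitely many of the corresponding operators $t\partial-\lambda$, we obtain $v'\in M$ vanishing to as high an order as we wish at every point above $a$. Fix a $\overline K(u)$-basis of $M$ contained in $N$. Once that order is large enough, the coordinates of $v'$ in this basis are regular at $a$, so the component of $v'$ at $a$ is zero. By injectivity the component of $v$ at $a$ is zero too. As $a$ was arbitrary, $v\in N$.
\end{proof}

For a meromorphic differential $\omega$ on $Y$, let $\ell(\omega)$ be the constant term in the $x$-expansion at $P$ of $[Y:C]^{-1}\operatorname{Tr}_{Y/C}(\omega)/dx$. For $\sigma\in\Gal(K/\Q)$ put
\[
\pi_\sigma=\sum_{h\in H}\sigma^{-1}(b_h)\,h,\qquad\ell_\sigma=\ell\circ\pi_\sigma.
\]

\begin{theorem}\label{thm:dichotomy}
Let $g$ be the genus of $Y$. There is an integer $J$ such that the following holds for each $\sigma\in\Gal(K/\Q)$.
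\begin{itemize}
\item[(i)] Suppose that $\ell_\sigma$ vanishes on $H^0(Y,\Omega^1)$. Then for every $j\ge0$ there is $\gamma_j\in K$ such that $S_j(p)\equiv\gamma_j\pmod\pp$ for all but finitely many $\pp$ with Frobenius element $\sigma$.
\item[(ii)] Suppose that it does not, and let $\gamma_0,\dots,\gamma_J$ be any algebraic numbers. Then there are only $O(X^{g/(g+1)})$ primes $p\le X$ for which
\[
S_j(p)\equiv\gamma_j\qquad(0\le j\le J)
\]
holds modulo some prime of $K(\gamma_0,\dots,\gamma_J)$ above $p$ whose restriction to $K$ has Frobenius element $\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Modulo a prime $\pp$ with Frobenius element $\sigma$ we have $\Car\circ\pi=\pi_\sigma\circ\Car$, and Equation~\eqref{eq:cartier} reads
\begin{equation}\label{eq:sums}
S_j(p)\equiv(-z)^j\sigma(z)\,\ell(\Car\omega_j)^p\pmod\pp.
\end{equation}

In case (i), choose a differential $\eta_j$ on $Y$ with at most simple poles, whose residue at each point $Q$ is $\sigma^{-1}(\Res_Q\omega_j)$. This is possible because those numbers add up to zero. For almost all $\pp$ as above, $\Car\omega_j-\eta_j$ is holomorphic modulo $\pp$. Since $\pi\omega_j=\omega_j$, we find
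\[
\ell(\Car\omega_j)\equiv\ell_\sigma(\Car\omega_j)\equiv\ell_\sigma(\eta_j)\pmod\pp.
\]
By Equation~\eqref{eq:sums} we may take $\gamma_j=(-z)^j\sigma\bigl(z\,\ell_\sigma(\eta_j)\bigr)$.

In case (ii), take a basis $\nu_1,\dots,\nu_{2g}$ on $Y$ as in Theorem~\ref{thm:schneider}. By Lemma~\ref{lemma:projector} there are $J$ and $q_{ij}\in K$, independent of $\sigma$, such that each $\pi\nu_i-\sum_{j\le J}q_{ij}\omega_j$ is exact. Applying $\Car$ and using Equation~\eqref{eq:sums}, we obtain
\[
\ell_\sigma(\Car\nu_i)^p\equiv\sigma(z)^{-1}\sum_{j\le J}q_{ij}(-z)^{-j}S_j(p)\pmod\pp.
\]
Let $K'$ be a finite Galois extension of $\Q$ containing $K$ and the $\gamma_j$. Modulo a prime of $K'$, extraction of $p$th roots is induced by an element of $\Gal(K'/\Q)$. Hence the congruences in (ii) make the row $\bigl(\ell_\sigma(\Car\nu_i)\bigr)_i$ congruent to one of finitely many fixed vectors over $K'$. Theorem~\ref{thm:schneider} completes the proof.
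\end{proof}

If $C$ has genus zero then $\ell$ kills all holomorphic differentials, and only case (i) occurs. This covers the algebraic series treated in~\cite{MT}.

\begin{cor}
Let $f\in\Q[[x]]$ be algebraic and let $z\in\Q^\times$. Either all the elements $(S_j(p))_p$ of $\mathcal A$ are finite algebraic numbers, or one of those with $j\le J$ is a root of no nonzero polynomial over $\Q$.
\end{cor}

\begin{proof}
Suppose that (i) holds for every $\sigma$, with values $\gamma_j(\sigma)$. Conjugating the congruences, each of which holds for infinitely many $\pp$, gives $\gamma_j(\tau\sigma\tau^{-1})=\tau\gamma_j(\sigma)$. This is Rosen's description of finite algebraic numbers~\cite[Theorem~1.1]{Rosen}.

Suppose instead that (ii) holds for some $\sigma$. If $S_0,\dots,S_J$ were all roots of nonzero polynomials, then almost all primes in the Chebotarev class of $\sigma$ would lie in finitely many sets of density zero. This contradicts Chebotarev's theorem.
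\end{proof}

\section{Applications to binomial sums}\label{sec:applications}

We first return to the example of Section~\ref{sec:example}.

\begin{theorem}\label{thm:product}
Let $f$ be as in Equation~\eqref{eq:product} and let $z\ne0$ be algebraic. The primes in a given reduced residue class modulo $N$ fall under case {\rm(i)} of Theorem~\ref{thm:dichotomy} if $\sum_i\beta_i\le1$, and under case {\rm(ii)} if $\sum_i\beta_i>1$.
\end{theorem}

\begin{proof}
Here $Y=C$ is a cyclic cover, and $\pi$ is the projector onto the eigenspace $K(x)f$. Hence $\pi_\sigma$ is the projector onto $K(x)\prod_i(1-c_ix)^{-\beta_i}$. The holomorphic differentials in that eigenspace are
\[
q(x)\prod_i(1-c_ix)^{-\beta_i}\,dx,
\]
where $q$ is a polynomial of degree less than $\sum_i\beta_i-1$. The value of $\ell$ on this differential is $q(0)$, which can be nonzero exactly when $\sum_i\beta_i>1$.
\end{proof}

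On a Fermat curve a row of the Cartier matrix has only one nonzero entry, so we obtain a statement about a single number.

\begin{theorem}\label{thm:beta}
Let $\alpha,\beta$ be positive rationals with $\alpha+\beta<1$, and put
\[
b_p=\binom{\lfloor\alpha p\rfloor+\lfloor\beta p\rfloor}{\lfloor\alpha p\rfloor}.
\]
There is $\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] For every nonzero $Q\in\Z[t]$, only $O(X^{1-\delta})$ primes $p\le X$ divide $Q(b_p)$.
\item[(b)] Only for $O(X^{1-\delta/3})$ primes $p\le X$ is $b_p$ congruent modulo $p$ to a fraction whose numerator and denominator are at most $p^{\delta/3}$ in absolute value.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\alpha=r/N$ and $\beta=s/N$. Let $g$ be the genus of $u^N+v^N=1$ and put $\delta=1/(g+1)$. The differentials
\[
\nu_{a,b}=u^{a-1}v^{b-N}\,du\qquad(0<a,b<N,\ a+b\ne N)
\]
form a basis as in Theorem~\ref{thm:schneider}. They are eigenvectors for $\mu_N\times\mu_N$ with distinct characters, and those with $a+b<N$ span the holomorphic differentials; see~\cite{Gross}. Let $\ell$ be the coefficient of $\nu_{r,s}$.

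Fix the class of $p$ modulo $N$. Comparing characters shows that $\ell(\Car\nu_{a,b})=0$ unless $(a,b)\equiv(pr,ps)\pmod N$. For that pair put $n=(pr-a)/N=\lfloor\alpha p\rfloor$ and $n'=(ps-b)/N=\lfloor\beta p\rfloor$. At the point $(0,1)$ we have $\nu_{a,b}=u^{a-1}(1-u^N)^{b/N-1}du$. The coefficient of $u^{pr-1}$ is
\[
(-1)^n\binom{b/N-1}{n}=\binom{n-b/N}{n}\equiv\binom{n+n'}{n}\pmod p.
\]
Hence $\ell(\Car\nu_{a,b})\equiv b_p$.

Now (a) follows by applying Theorem~\ref{thm:schneider} to each root of $Q$. For (b), apply it to each of the $O(X^{2\delta/3})$ possible fractions, using the uniformity of the implied constant.
\end{proof}

For $p\equiv1\pmod N$ the number $b_p$ is congruent, up to sign, to a Jacobi sum~\cite{BEW}. The proof does not use this, and it applies in every residue class.

We close with two examples. With $a,b,n,n'$ related as in the proof, Vandermonde's identity gives
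\[
\sum_{k=0}^{p-1}\binom{-a/N}{k}\binom{-b/N}{k}\equiv\binom{n+n'}{n}\pmod p.
\]
If $a+b=N$ the right-hand side is $(-1)^n$, which is the reduction modulo $p$ of the supercongruences of Rodriguez-Villegas, Mortenson and Sun~\cite{Sun}. If $a+b\ne N$, the sum vanishes for large $p$ in the half of the classes where $r+s>N$. On the other half, Theorem~\ref{thm:beta} shows that it has no algebraic closed form on any set of primes of positive density.

Finally, shortening the range in Equation~\eqref{eq:central} destroys the closed forms. The identity $\sum_{k=0}^{n}(3k+2)\binom{2k}{k}=(4n+2)\binom{2n}{n}$ gives, for $p>3$,
\[
\sum_{0\le k<p/3}(3k+2)\binom{2k}{k}\equiv\frac23\Bigl(\frac p3\Bigr)\binom{2\lfloor p/3\rfloor}{\lfloor p/3\rfloor}\pmod p.
\]
The Fermat cubic has genus one, so this sum takes any given algebraic value for only $O(\sqrt X)$ primes $p\le X$.

\end{document}
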